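# Exact backgrounds of heterotic coset models and solutions without a gauge field

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find, in closed form and exactly in $\alpha'$, the metric, torsion, dilaton and gauge field of a general anomaly-free (1,0) supersymmetric gauged WZNW model with non-degenerate gauging. The subgroup may be non-abelian, and its left and right actions and its coupling to the internal fermions are independent. All these backgrounds satisfy one universal set of local equations, whose first terms are the two-loop heterotic equations. Within this class, a $G/H$ coset background extends to an exact solution with vanishing gauge field if and only if $H$ is abelian. In particular we sum the perturbative $D=2$ solution of Giveon, Rabinovici and Tseytlin, check its asymptotic radius against the effective action through four loops, and join it to the (1,1) solution by a line of conformal theories. We also give an infinite family of smooth compact solutions without a gauge field.

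## 1. Introduction

Coset conformal field theories are among the few string solutions whose geometry can be found to all orders in $\alpha'$. The bosonic backgrounds receive corrections, while the (1,1) supersymmetric ones do not [2,3].

The heterotic case was considered by Giveon, Rabinovici and Tseytlin [1]. They obtained exact solutions by setting the gauge field equal to the Lorentz connection with torsion, which restores (1,1) supersymmetry. They also found that the direct (1,0) truncation of the gauged WZNW model is anomalous. For zero gauge field they computed the first terms of a $D=2$ solution. They left open its exact form, its conformal field theory, and whether a marginal deformation connects it to the (1,1) solution.

Parts of this problem have been addressed since.

- Sfetsos and Tseytlin [4] found exact (1,0) backgrounds by chiral gauging. These have dimension $\dim G$ rather than $\dim G/H$.
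- Johnson [5] cancelled the fermionic anomaly against the classical anomaly of an asymmetric gauging. His heterotic cosets are the theories we study.
- Exact metrics and dilatons were proposed for particular abelian heterotic cosets in [6]. We shall disagree with the two-dimensional expression given there.
- The exact entropy, and hence the temperature, of the $D=2$ heterotic black hole is known [7].
- Its geometry has recently been parametrised in terms of an undetermined duality-invariant function [8].

To our knowledge, a formula for the exact fields of a general heterotic coset has not been given. We derive one here, eq. (3.6). The solutions of [1] are its left-right symmetric special case.

As in [2,3], "exact" means that the fields are read off from exact operators of the conformal theory, which fixes the renormalisation scheme. We take the standard quantisation of gauged WZNW models as given. Independent comparison with the string field equations is made at two loops for all models, and at four loops for the radius of the $D=2$ solution. We work at string tree level and do not discuss GSO projections.

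In Sect. 2 we present the $D=2$ solution and compare it with perturbation theory. In Sect. 3 we derive the general background from the world-sheet supercharge. In Sect. 4 we find the field equations that it obeys. In Sect. 5 we determine when the gauge field can be switched off, and recover the solution of Sect. 2.

## 2. $D=2$ solution and comparison with perturbation theory

We shall show in Sect. 5 that the exact Euclidean solution with zero gauge field is

$$ds^2=\alpha' k\,(d\xi^2+a^2d\tau^2),\qquad a=\frac{(1+\delta)\sinh2\xi}{2(\cosh 2\xi+\delta)},\qquad e^{-2\phi}\propto\cosh2\xi+\delta, \tag{2.1}$$

where $\tau\sim\tau+2\pi$ and

$$\delta=\sqrt{1+2/k}. \tag{2.2}$$

The metric and dilaton have the functional form of the charged black hole of [10], although no Maxwell field is present.

The asymptotic radius is

$$\sqrt{\alpha'k}\;a(\infty)=\tfrac12\sqrt{\alpha'}\,\big(\sqrt k+\sqrt{k+2}\,\big),\qquad \ln a(\infty)=\frac1{2k}-\frac3{8k^2}+\frac5{12k^3}+\dots \tag{2.3}$$

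It agrees with the temperature that follows from [7]. It is unchanged by local covariant redefinitions that vanish in the flat linear dilaton region, so it can be compared between schemes.

Put $\epsilon=(\delta-1)/(\delta+1)=\frac1{2k}-\frac1{2k^2}+\dots$. Then

$$\ln a=\ln\tanh\xi-\ln(1-\epsilon\tanh^2\xi),\qquad \phi=\phi_0-\ln\cosh\xi-\tfrac12\ln(1-\epsilon\tanh^2\xi).$$

In the notation of eqs. (2.9) and (2.10) of [1], with $\alpha'b^2=1/k$, this gives

$$a_1=\tfrac12,\qquad a_4=\tfrac14,\qquad a_2+a_3=-\tfrac38 . \tag{2.4}$$

The first two values reproduce the complete two-loop solution of [1].

At three loops, the coefficients obtained in [1] from the $\beta$-function of [11] give $a_2+a_3=(8s-13)/24$. Here $s=\frac12$ or $s=\frac52$, depending on which formula of [11] is used. Eq. (2.4) agrees with $s=\frac12$. It disagrees with the value $-\frac{17}{24}$ that follows from eq. (2.11) of [1], where the three-loop term was dropped. The following computation decides between these values and goes one order further.

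We use the heterotic effective action through order $\alpha'^3$ [9]. In two dimensions all three-forms and four-forms vanish, and $R_{ijkl}=K\varepsilon_{ij}\varepsilon_{kl}$. The invariant multiplying $\zeta(3)$ also vanishes:

$$\big(R_{hmnk}R_{pmnq}+\tfrac12R_{hkmn}R_{pqmn}\big)R_{hrsp}R_{qrsk}=2K^4-2K^4=0 .$$

In units $\alpha'k=1$, the remaining Lagrangian is

$$e^{-2\phi}\big[2K+4(\partial\phi)^2+4+W\big],$$

$$W=\frac{\alpha'}8R_{ijkl}^2-\frac{\alpha'^3}{64}\big(R_{iklm}R_{jklm}\big)^2=\frac{\alpha'}2K^2-\frac{\alpha'^3}8K^4 . \tag{2.5}$$

Let $\Delta=e^{-2\phi}$ and $\nu=a\Delta$, and note that $K=-a''/a$. Consider configurations that are smooth at the tip, with $a(0)=0$ and $a'(0)=1$, and for which $a$ and $e^{-2\xi}\Delta$ have expansions in $e^{-2\xi}$ at infinity. Up to terms at infinity, the action is the convergent functional

$$S=2\Delta(0)+\int_0^\infty d\xi\;\nu\Big[\Big(\frac{\nu'}\nu-2\Big)^2-\Big(\frac{a'}a\Big)^2+W\Big]. \tag{2.6}$$

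The boundary terms in its variation cancel at $\xi=0$. On a solution, the radial constraint gives $\nu'/\nu-2=O(e^{-4\xi})$. The first variation of $S$ about a solution is therefore $-2\mu$ times the variation of $\ln a(\infty)$, where $\mu=\lim_{\xi\to\infty}\Delta a'\neq0$. Since $S$ is homogeneous of degree one in $\Delta$, it follows that $S=0$ on a solution.

Let $a_*$ denote the perturbative solution of (2.5). The configuration (2.1) differs from that solution only at order $\alpha'^2$. Its action is thus

$$S=-2\mu\,\ln\frac{a(\infty)}{a_*(\infty)}+O(\alpha'^4). \tag{2.7}$$

We now evaluate this action directly. Normalise $\Delta(0)=2$, so that $\nu=\sinh2\xi$, and put

$$z=\cosh2\xi,\qquad y=\frac4{z+\delta},\qquad y_0=\frac4{1+\delta}.$$

Using $\delta^2=1+2\alpha'$ we find

$$K=\delta\, y-\alpha'y^2,\qquad \Big(\frac{\nu'}\nu-2\Big)^2-\Big(\frac{a'}a\Big)^2=8\Big(1-\frac z{\sqrt{z^2-1}}\Big)-\frac{\alpha'}2y^2 .$$

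The first term on the right integrates to $-4$ and cancels $2\Delta(0)$. What remains is

$$S=\alpha'\int_0^{y_0}dy\,\big[(\delta-\alpha'y)^2-1\big]-\frac{\alpha'^3}4\int_0^{y_0}dy\;y^2(\delta-\alpha'y)^4 . \tag{2.8}$$

Because $\alpha'y_0=2(\delta-1)$, the first term equals $\alpha'^3y_0^3/12$ exactly. The second equals $-\alpha'^3y_0^3/12+O(\alpha'^4)$. Hence $S=O(\alpha'^4)$. By (2.7), the effective action reproduces all three coefficients displayed in (2.3), the last of which is the four-loop term.

The two-dimensional metric of [6] has $(z+\delta)^2-\frac4{k+2}(z^2-1)$ in place of our $(z+\delta)^2$, with $k$ the level used there. At the symmetric point $\delta=1$ it gives $a(\infty)=\sqrt{(k+2)/(k-2)}$. That point is the (1,1) solution, for which $a(\infty)=1$. The difference between [6] and our result is therefore not a change of scheme.

## 3. Exact backgrounds from heterotic gauged WZNW theory

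Let $\mathfrak g$ be a Lie algebra with a non-degenerate invariant form $\langle\,,\rangle$, normalised so that $\frac2{\alpha'}\langle\,,\rangle$ is the level of the supersymmetric WZNW model. For special unitary groups, $\langle x,y\rangle=-\frac12\alpha'k\,{\rm tr}\,xy$. Throughout, tr is the ordinary matrix trace.

A heterotic coset [5] is specified by three homomorphisms

$$\ell,\,r:\ \mathfrak h\to\mathfrak g,\qquad \rho:\ \mathfrak h\to so(N).$$

The gauge group acts by $g\to\ell(h)\,g\,r(h)^{-1}$, and acts on the $N$ internal fermions through $\rho$. We assume that the form $\langle rx,ry\rangle$ on $\mathfrak h$ is non-degenerate. The superpartners of $g$ take values in $\mathfrak m=r(\mathfrak h)^\perp$, whose dimension is $D$.

Let $e_i$ be an orthonormal basis of $\mathfrak m$, let $X_i$ be the corresponding left-invariant vector fields, and put $f_{ijk}=\langle e_i,[e_j,e_k]\rangle$. Repeated indices are contracted with the flat metric of the appropriate signature.

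The bosonic currents have level $\frac2{\alpha'}\langle\,,\rangle+\frac12{\rm tr}_{\mathfrak g}({\rm ad}\,{\rm ad})$. Real fermions in a representation $\sigma$ contribute $-\frac12{\rm tr}\,\sigma\sigma$. The levels of $\mathfrak h$ on the supersymmetric and bosonic sides are therefore, respectively,

$$\tfrac2{\alpha'}\langle rx,ry\rangle+\tfrac12{\rm tr}_{\mathfrak h}({\rm ad}_x{\rm ad}_y),\qquad \tfrac2{\alpha'}\langle \ell x,\ell y\rangle+\tfrac12{\rm tr}_{\mathfrak g}({\rm ad}_{\ell x}{\rm ad}_{\ell y})-\tfrac12{\rm tr}\,\rho(x)\rho(y). \tag{3.1}$$

The anomaly cancels when they are equal, that is, when

$$c(x,y)\equiv\langle rx,ry\rangle-\langle\ell x,\ell y\rangle=\frac{\alpha'}4\Big[{\rm tr}_{\mathfrak g}({\rm ad}_{\ell x}{\rm ad}_{\ell y})-{\rm tr}_{\mathfrak h}({\rm ad}_x{\rm ad}_y)-{\rm tr}\,\rho(x)\rho(y)\Big]. \tag{3.2}$$

We use the following standard facts about the anomaly-free model [5,12].

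- It is conformal. On each side, the stress tensor is that of the ungauged theory minus the Sugawara tensor of the total $\mathfrak h$ current.
- The supercurrent is the coset supercurrent of Kazama and Suzuki.
- The states of lowest grade are the $H$-invariant lowest-grade states of the ungauged theory.

By (3.1), the shifted level in the Sugawara tensor of $\mathfrak h$ is $\frac2{\alpha'}\langle rx,ry\rangle$ on both sides. On $H$-invariant functions on $G$, the left and right Casimir operators of $\mathfrak h$ coincide, as do those of $\mathfrak g$. On such functions we thus have

$$L_0=\bar L_0=-\frac{\alpha'}4X_iX_i . \tag{3.3}$$

This operator determines the metric and dilaton, as in [2,3]. To find the torsion and the gauge field as well, we use its square root. Consider the Ramond ground states of the supersymmetric side, with one internal fermion excited. They are $H$-equivariant functions on $G$ with values in (spinors of $\mathfrak m$)$\,\otimes\,\mathbb R^N$. The zero mode of the supercurrent acts on them as a constant times

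$$\mathcal Q=\gamma^iX_i-\tfrac1{12}f_{ijk}\gamma^{ijk},\qquad\{\gamma^i,\gamma^j\}=2\eta^{ij}.$$

This is Kostant's cubic Dirac operator. Its relation to connections with torsion, and the idea of extracting geometry from the supercharge, are known [13].

We define the background by equating $\mathcal Q$ with the supercharge of a sigma model with three-form $\mathsf H$ and gauge field $\mathcal A$:

$$\mathcal Q=\gamma^j\big(\nabla_j+\mathcal A_j-\partial_j\phi\big)+\tfrac1{24}\mathsf H_{ijk}\gamma^{ijk}. \tag{3.4}$$

The symbol fixes the metric, and the three-form part fixes $\mathsf H$. The trace and the antisymmetric part of the one-form term, in the internal indices, fix $d\phi$ and $\mathcal A$. There is thus at most one solution, up to a constant in $\phi$.

To write it down, introduce the following maps $\mathfrak h\to\mathfrak g$ and bilinear form on $\mathfrak h$:

$$p={\rm Ad}_{g^{-1}}\circ\ell,\qquad v=r-p,\qquad M(x,y)=\langle rx,vy\rangle .$$

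We work locally on the region $\det M\ne0$, where $\mathfrak g=\mathfrak m\oplus v(\mathfrak h)$. Decompose the Maurer–Cartan form accordingly:

$$g^{-1}dg=E+v(A),\qquad E\in\mathfrak m,\qquad M(x,A)=\langle rx,g^{-1}dg\rangle . \tag{3.5}$$

The subspace $v(\mathfrak h)$ is tangent to the gauge orbits. Hence $A$ is an $H$-connection on $G$, with horizontal vector fields $X_i$. Let $F=dA+\frac12[A,A]$. We shall show that the exact background is

$$\boxed{\begin{aligned}ds^2&=\langle E,E\rangle, &\qquad e^{-2\phi}&={\rm const}\cdot\det M,\\ \mathsf H&=\tfrac16\langle E,[E,E]\rangle-\langle E,pF\rangle, &\qquad \mathcal A&=\rho(A).\end{aligned}} \tag{3.6}$$

At fixed $\langle\,,\rangle$, all dependence on $\alpha'$ enters through the algebraic condition (3.2). For $\ell=r$ and $\rho={\rm ad}|_{\mathfrak m}$ that condition does not involve $\alpha'$, and we recover the uncorrected solutions of [1].

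The derivation needs a few identities. We also write $A$ for the projection $\mathfrak g\to\mathfrak h$ defined by (3.5), so that $F_{jk}=-A([e_j,e_k])$. Put

$$Q_{i,jk}=\langle e_i,pF_{jk}\rangle,\qquad T_{i,jk}=Q_{i,jk}-f_{ijk}.$$

Then

$$[e_j,e_k]=-T_{i,jk}\,e_i-vF_{jk},\qquad \mathsf H_{ijk}=f_{ijk}-Q_{i,jk}-Q_{j,ki}-Q_{k,ij}. \tag{3.7}$$

Tensors on the quotient are equivariant functions on $G$. The vector fields $X_j$ act on them as a metric connection, with torsion $T$ and curvature ${\rm ad}(rF)$.

Differentiate the first relation in (3.7), using $X_k(px)=-[e_k,px]$, and apply $A$. Since $[\mathfrak m,r(\mathfrak h)]\subset\mathfrak m$ is annihilated by $A$, we get

$$X_kF_{ij}=Q_{m,ij}F_{km},\qquad X_jQ_{i,kl}=-\langle[e_i,e_j],pF_{kl}\rangle+Q_{m,kl}Q_{i,jm}. \tag{3.8}$$

Similarly, $X_kM(x,y)=\langle rx,[e_k,py]\rangle=-M(x,F_{ki})\langle e_i,py\rangle$. Taking the trace with $M^{-1}$ gives

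$$2\phi_k\equiv2X_k\phi=Q_{i,ki}. \tag{3.9}$$

Let $\nabla^+$ be the metric connection with torsion $\mathsf H$. It is given by

$$\nabla^+_jV_i=X_jV_i+C_{ijk}V_k,\qquad C_{ijk}=f_{ijk}-Q_{i,jk}+Q_{k,ji}. \tag{3.10}$$

Indeed, $C_{ijk}=-C_{kji}$ and $T_{i,jk}+C_{ijk}-C_{ikj}=\mathsf H_{ijk}$. The Levi-Civita connection then has coefficients $\Gamma_{ijk}=C_{ijk}-\frac12\mathsf H_{ijk}$. By (3.7) and (3.9), they satisfy

$$\Gamma_{iik}=C_{iik}=2\phi_k,\qquad \Gamma_{[ijk]}=\tfrac13f_{ijk}+\tfrac16\mathsf H_{ijk}. \tag{3.11}$$

On equivariant spinors with an internal index, $\nabla_j+\mathcal A_j$ is represented by $X_j+\frac14\Gamma_{ijk}\gamma^{ik}$. Using $\gamma^j\gamma^{ik}=-\gamma^{ijk}+\eta^{ij}\gamma^k-\eta^{jk}\gamma^i$ and (3.11), we find

$$\gamma^j(\nabla_j+\mathcal A_j)=\gamma^jX_j+\gamma^k\phi_k-\big(\tfrac1{12}f_{ijk}+\tfrac1{24}\mathsf H_{ijk}\big)\gamma^{ijk}.$$

This is (3.4), which establishes (3.6).

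The first relation in (3.11) also gives

$$X_iX_i=e^{2\phi}\,\nabla_i\,e^{-2\phi}\,\nabla_i$$

on scalars. The usual prescription based on (3.3) therefore leads to the same metric and dilaton.

## 4. Field equations satisfied by the exact backgrounds

We next show, without using conformal field theory, that (3.6) solves the two-loop heterotic equations. The first step is to derive four equations that hold exactly:

$$d\mathsf H=c(F\wedge F), \tag{4.1}$$

$$R^+_{kl}+2\nabla^+_l\partial_k\phi=c(F_{ki},F_{li}), \tag{4.2}$$

$$e^{2\phi}\nabla_j\big(e^{-2\phi}F_{ji}\big)=\tfrac12\mathsf H_{ijk}F_{jk}, \tag{4.3}$$

$$2\nabla^2\phi-4(\partial\phi)^2+\tfrac16\mathsf H^2+\tfrac12c(F_{ij},F_{ij})=\tfrac16\big(f_{\mathfrak g}^2-f^2_{r(\mathfrak h)}\big)\equiv\Lambda . \tag{4.4}$$

Here $R^+_{kl}=\langle e_i,R^+(e_i,e_l)e_k\rangle$, the derivative in (4.3) is gauge covariant, and $f^2$ is the full contraction of the structure constants. The constant $\frac32(D-\alpha'\Lambda)$ is the exact central charge of the supersymmetric side.

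These are the equations of two-derivative supergravity coupled to an auxiliary Yang–Mills field $A$ with kinetic form $c$. Equations of this type are known to arise from reduction of Courant algebroids [14]. We verify them directly.

*Bianchi identity.* The connection $rA+E=g^{-1}dg+pA$ is a gauge transform of $\ell A$, so its curvature is $pF$. The Chern–Simons transgression formula between $rA$ and $rA+E$ reads

$$\langle pF\wedge pF\rangle-\langle rF\wedge rF\rangle=d\Big[\langle E,rF+pF\rangle-\tfrac16\langle E,[E,E]\rangle\Big].$$

Since $\langle E,rF\rangle=0$, this is (4.1).

*Metric and antisymmetric tensor equations.* Regard $C_{ijk}$ as the matrix $(C_j)_{ik}$. The curvature of (3.10) is

$$R^+(e_j,e_l)={\rm ad}(rF_{jl})+X_jC_l-X_lC_j+T_{m,jl}C_m+[C_j,C_l].$$

Contract this, using $C_{iik}=2\phi_k$ and $T_{i,ml}-C_{ilm}=Q_{m,il}$. The result is

$$R^+_{kl}+2\nabla^+_l\partial_k\phi=\langle[e_k,e_i],rF_{il}\rangle+X_iC_{ilk}+Q_{m,il}C_{mik}.$$

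By (3.8) and (3.9),

$$X_iC_{ilk}=\langle[e_k,e_i],pF_{il}\rangle-Q_{m,il}Q_{k,im}-2\phi_mQ_{m,kl}.$$

Inserting (3.7), the right-hand side of the contracted equation becomes $c(F_{ki},F_{li})+Z_{kl}$, where

$$Z_{kl}=\langle rF_{ki},pF_{li}\rangle-\langle rF_{li},pF_{ki}\rangle-2\phi_mQ_{m,kl}.$$

It remains to show that $Z=0$. From (3.7)–(3.9),

$$2X_k\phi_l=f_{mki}Q_{m,li}-\langle rF_{ki},pF_{li}\rangle+(\text{terms symmetric in }k,l).$$

The identity $X_k\phi_l-X_l\phi_k=-T_{m,kl}\phi_m$ then gives

$$Z_{kl}=f_{mki}Q_{m,li}-f_{mli}Q_{m,ki}-f_{mkl}Q_{i,mi}.$$

Applying $A$ to the Jacobi identity for $e_k,e_l,e_i$ gives

$$f_{mkl}F_{mi}+f_{mli}F_{mk}+f_{mik}F_{ml}=0 .$$

Act on this with $p$, pair with $e_i$ and sum over $i$. The outcome is $-Z_{kl}=0$, which proves (4.2).

*Gauge field equation.* By (3.8) and (3.11), the left side of (4.3) equals

$$X_jF_{ji}+\Gamma_{ijk}F_{jk}=\big(Q_{k,ji}+C_{ijk}-\tfrac12\mathsf H_{ijk}\big)F_{jk}.$$

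The part of $Q_{k,ji}+C_{ijk}$ antisymmetric in $j,k$ is $\mathsf H_{ijk}$. This proves (4.3).

*Dilaton equation.* Write $U=\langle[e_i,e_j],pF_{ij}\rangle$ and $\tilde Q=Q_{i,jk}Q_{j,ki}$. From (3.7)–(3.9),

$$2\nabla^2\phi-4(\partial\phi)^2=2X_k\phi_k=U-\tilde Q,\qquad \tfrac16\mathsf H^2=\tfrac12T_{i,jk}^2-\tfrac13f_{ijk}^2+\tilde Q .$$

Squaring the relation $T_{m,ij}e_m+rF_{ij}=pF_{ij}-[e_i,e_j]$ gives

$$c(F_{ij},F_{ij})=\langle[e_i,e_j],[e_i,e_j]\rangle-2U-T_{i,jk}^2 .$$

The left side of (4.4) is therefore

$$\tfrac12\langle[e_i,e_j],[e_i,e_j]\rangle-\tfrac13f_{ijk}^2=\tfrac16\big(f_{ijk}^2+3f_{ija}^2\big),$$

where $a$ labels an orthonormal basis of $r(\mathfrak h)$. This equals $\Lambda$.

So far we have not used the anomaly condition. It allows us to eliminate the auxiliary field $A$ in favour of the physical fields. Consider the following connection on pairs $(V,\chi)$, where $V$ is a tangent vector and $\chi$ takes values in $\mathfrak h$:

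$$\Omega_j(V,\chi)=\big(\nabla^+_jV_i+c(F_{ji},\chi),\ \ X_j\chi-F_{jk}V_k\big). \tag{4.5}$$

This connection is familiar from heterotic generalised geometry [15]. On the backgrounds (3.6) it has a special property: *$\Omega$ is gauge equivalent to the connection ${\rm ad}(\ell A)$ on $\mathfrak g$.*

To see this, take $y\in\mathfrak g$. Define $x\in\mathfrak h$ and then $(V,\chi)\in\mathfrak m\oplus\mathfrak h$ by

$$\langle rx,rx'\rangle=\langle y,\ell x'\rangle\quad\text{for all }x'\in\mathfrak h,\qquad {\rm Ad}_{g^{-1}}y-rx=V+v\chi . \tag{4.6}$$

The map $y\mapsto(V,\chi)$ is $H$-equivariant. Pairing the second relation with $px'$ gives

$$M(w,x')=\langle V,px'\rangle+c(\chi,x'),\qquad w\equiv x+\chi . \tag{4.7}$$

If $V=\chi=0$, then (4.7) forces $x=0$, and hence $y=0$. The map is thus invertible.

Now apply $X_j$ to (4.6) at constant $y$. Using (3.7),

$$X_jV+v(X_j\chi)=-[e_j,V+rw]=\big(T_{i,jk}V_k+M(w,F_{ij})\big)e_i+v(F_{jk}V_k).$$

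With (4.7), the two components of this equation are

$$X_j\chi=F_{jk}V_k,\qquad X_jV_i=-C_{ijk}V_k-c(F_{ji},\chi).$$

They say that $\Omega_j(V,\chi)=0$ for constant $y$. The equivalence follows by the Leibniz rule.

Let $P$ and $P'$ be any Lie polynomials in the curvature of a connection and its covariant derivatives. Evaluate (3.2) on $P(A)$ and $P'(A)$. The equivalence just proved turns it into

$$c\big(P(A),P'(A)\big)=\frac{\alpha'}4\Big[{\rm tr}\,P(\Omega)P'(\Omega)-{\rm tr}\,P({\rm ad}A)P'({\rm ad}A)-{\rm tr}\,P(\mathcal A)P'(\mathcal A)\Big]. \tag{4.8}$$

Expand the first trace in the blocks of (4.5). The terms without off-diagonal blocks give ${\rm tr}\,P(\nabla^+)P'(\nabla^+)$, together with a trace over $\mathfrak h$ that cancels the second term of (4.8). Every other term passes at least once from the tangent space to $\mathfrak h$ and back. Each such passage contributes a factor $c(P_1,[P_2,\dots[P_{n-1},P_n]])$, which is again of the form of the left side. Thus

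$$c\big(P(A),P'(A)\big)=\frac{\alpha'}4\Big[{\rm tr}\,P(\nabla^+)P'(\nabla^+)-{\rm tr}\,P(\mathcal A)P'(\mathcal A)\Big]+\alpha'\,\Pi . \tag{4.9}$$

Here $\Pi$ is a polynomial in $R^+$, $\mathsf H$, their derivatives and such $c$-bilinears. Each of its terms contains at least one $c$-bilinear, and its coefficients do not depend on the model.

Iterating (4.9) expresses every $c$-bilinear as a formal series in $\alpha'$ of local covariant functions of the metric, $\mathsf H$ and $\mathcal A$. Substitute these series into (4.1), (4.2) and (4.4), and apply $\rho$ to (4.3). We obtain one system of local equations, defined to all orders in $\alpha'$, that every background (3.6) satisfies. The model enters only through the constant $\Lambda$.

In particular, consider a family in which $\langle\,,\rangle$, $\ell$, $r$ and $\rho$ have finite non-degenerate limits as $\alpha'\to0$. Then $c=O(\alpha')$, and away from $\det M=0$ we have

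$$c(F_{ij},F_{kl})=\frac{\alpha'}4\Big[{\rm tr}\,R^+(e_i,e_j)R^+(e_k,e_l)-{\rm tr}\,\mathcal F_{ij}\mathcal F_{kl}\Big]+O(\alpha'^2),\qquad \mathcal F=\rho(F). \tag{4.10}$$

With (4.10), eqs. (4.1), (4.2) and (4.4) are the Green–Schwarz Bianchi identity and the two-loop equations in the form of [9]. The image of (4.3) under $\rho$ is the accompanying Yang–Mills equation. No field redefinition is needed at this order.

Generating $\alpha'$ corrections by identifying an auxiliary gauge field with an extended Lorentz connection is the idea of Baron, Lescano and Marqués [16]. In general it requires an infinite-dimensional gauge algebra. Eq. (4.8) shows that on heterotic cosets a recursion of this kind closes on the finite-dimensional algebra $\mathfrak h$, and that the closure condition is world-sheet anomaly cancellation.

The series (4.9) has rational coefficients and so does not contain the $\zeta(3)$ terms of the effective action. We do not claim that it gives the string equations on arbitrary backgrounds.

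## 5. Switching off the gauge field

By (3.6), the gauge field vanishes when $\rho=0$. Let $r_0:\mathfrak h\to\mathfrak g$ embed a reductive subalgebra that contains no simple ideal of $\mathfrak g$. (Such an ideal would be gauged away entirely.) Let $\ell_0=r_0\circ\sigma$, where $\sigma$ is an isometric automorphism of $\mathfrak h$. The vector and axial cosets correspond to $\sigma=1$ and $\sigma=-1$.

We ask whether (3.2) with $\rho=0$ has solutions $(\ell,r)$ that tend to $(\ell_0,r_0)$ as $\alpha'\to0$.

Suppose first that $\mathfrak h$ is abelian. Take $r=r_0$, and define a self-adjoint operator $\beta$ on $\mathfrak h$ by

$$\langle rx,r\beta y\rangle=\tfrac14{\rm tr}_{\mathfrak g}({\rm ad}_{rx}{\rm ad}_{ry}).$$

Any linear map from $\mathfrak h$ to $r(\mathfrak h)$ is now a homomorphism. For small $\alpha'$, eq. (3.2) is solved by

$$\ell=r\circ(1+\alpha'\beta)^{-1/2}\circ\sigma . \tag{5.1}$$

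Suppose instead that $\mathfrak h$ has a simple ideal $\mathfrak h_1$. Nearby homomorphisms of a semisimple algebra are conjugate [17]. The restrictions of $\ell$ and $r$ to $\mathfrak h_1$ are therefore conjugate to those of $\ell_0$ and $r_0$, and $c$ vanishes on $\mathfrak h_1$.

Eq. (3.2) then requires the trace form of $\ell_0(\mathfrak h_1)$ on $r_0(\mathfrak h)^\perp$ to vanish. For a simple algebra this happens only in the trivial representation. But then $\ell_0(\mathfrak h_1)$ is an ideal of $\mathfrak g$, which we excluded.

We conclude that *a coset background extends to a heterotic coset with the same $G$ and $H$ and with zero gauge field if and only if $H$ is abelian.* For non-abelian $H$ this does not exclude perturbative solutions described by conformal theories of a different kind.

For simple compact $G$ with dual Coxeter number $h^\vee$, and $\sigma=\pm1$, eq. (5.1) becomes

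$$\ell=\pm\, r/\delta,\qquad \delta=\sqrt{1-h^\vee/k}.$$

Let $t_a$ be an orthonormal basis of $r(\mathfrak h)$, and define

$$\mathcal C_{ab}=\langle t_a,g^{-1}t_b\,g\rangle,\qquad Y_a=\big[(\delta\cdot1\mp\mathcal C)^{-1}\big]_{ab}\,\langle t_b,g^{-1}dg\rangle .$$

Expanding $\langle E,E\rangle$ with the help of (3.5), we get

$$ds^2=\langle g^{-1}dg,g^{-1}dg\rangle\pm2\,Y_a\langle t_a,dg\,g^{-1}\rangle+\frac{h^\vee}k\,Y_aY_a,\qquad e^{-2\phi}\propto\det(\delta\cdot1\mp\mathcal C). \tag{5.2}$$

This explains the two negative results of [1]. The (1,0) truncation considered there has $\ell=r$ and $\rho=0$, which violates (3.2). The "heterotic" sum of $L_0$ operators was evaluated there with equal left and right $H$ charges. In the anomaly-free theory the charges differ by the factor $\delta$, and level matching (3.3) holds.

We can now derive the solution of Sect. 2. Take the universal cover of $SL(2,\mathbb R)$, with

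$$[t,u]=u',\quad[t,u']=-u,\quad[u,u']=-t,\qquad\langle u,u\rangle=\langle u',u'\rangle=-\langle t,t\rangle=\tfrac14\alpha'k .$$

Let $H=\mathbb R$, with $r(1)=t$ and $\ell(1)=-t/\delta$. Let $\rho(1)$ rotate one pair of internal fermions with charge $q$. Since $H$ is non-compact, $q$ can be any real number. Eq. (3.2) reads

$$\delta^2=\frac{k+2}{k+2q^2}. \tag{5.3}$$

For $\delta>0$, every orbit meets the surface $g=e^{\tau t}e^{2\xi u}e^{-\tau t}$ exactly once. On this surface, with $z=\cosh2\xi$,

$$g^{-1}dg=2u\,d\xi+\big[(z-1)\,t+\sinh2\xi\;u'\big]d\tau,\qquad v(1)=\delta^{-1}\big[(z+\delta)\,t+\sinh2\xi\;u'\big].$$

The decomposition (3.5) gives

$$A=\frac{\delta\,(z-1)}{z+\delta}\,d\tau,\qquad E=2u\,d\xi+\frac{(1+\delta)\sinh2\xi}{z+\delta}\,u'\,d\tau,\qquad M\propto z+\delta . \tag{5.4}$$

The metric and dilaton are therefore (2.1), with $\delta$ given by (5.3), and the gauge field is $\mathcal A=qA$.

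At $q=1$ we have $\delta=1$, which is the (1,1) solution of [1]. At $q=0$ the gauge field vanishes and $\delta$ takes the value (2.2). The central charges do not depend on $q$, and the geometry is smooth for every $q$. This is the line of conformal theories sought in [1]. Motion along it changes the asymptotic radius and the Wilson line, so the deformation is not normalisable.

Finally, there are smooth compact solutions without a gauge field. Take $G=SU(3)$ and $H=U(1)$, and for an integer $n\ge2$ put

$$r(1)=i\,{\rm diag}(n,\,n,\,-2n),\qquad\ell(1)=i\,{\rm diag}(2n,\,1-n,\,-1-n),\qquad k=9n^2+3 . \tag{5.5}$$

Three conditions must be checked.

- *The anomaly cancels.* With $\rho=0$, eq. (3.2) is $6n^2k=(6n^2+2)(k-3)$, which holds.
- *The action is free.* If $\zeta\in U(1)$ has a fixed point, then $\ell(\zeta)$ and $r(\zeta)$ are conjugate. Two of $\zeta^n,\zeta^{2n-1},\zeta^{2n+1}$ must then equal 1. The exponents are pairwise coprime, so $\zeta=1$.
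- *$M$ does not vanish.* Write $\ell(1)=ib$. Then $M\propto6n^2+3n\,(g^{-1}bg)_{33}\ge3n(n-1)>0$.

The fields (3.6) are thus regular everywhere on a compact seven-manifold, an Eschenburg biquotient [18]. As $n\to\infty$, the embeddings $r/n$ and $\ell/n$ have finite limits and $M/\langle r(1),r(1)\rangle\ge\frac14$, so the curvature is uniformly $O(1/\alpha'k)$. The corresponding (1,0) theories have central charge $\frac{21}2-\frac{24}k$ on the supersymmetric side, and all the internal fermions remain free.
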